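\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}

\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\wh}{\widehat}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\title{Finiteness of formal pushforwards along arbitrary closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

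\begin{document}
\maketitle

\begin{abstract}
Harbater, Hartmann and Krashen showed that on the completion of a normal scheme along its closed fiber, torsion-free coherent sheaves have finite pushforward across subsets of codimension two. We prove the corresponding statement for the completion along an arbitrary closed subset, in every characteristic. The codimension hypothesis becomes a bound on local cohomological dimension, and this bound is optimal. We also show that formal meromorphic functions extend under the same bound. This establishes a statement of Speiser about the G3 property whose published proof is incorrect.
\end{abstract}

\section{Introduction}

Let $\ms X$ be a normal scheme, let $X$ be a closed subset, and let $f:V\hookrightarrow U$ be an inclusion of open subsets of $X$. Completing $\ms X$ along $V$ and $U$ gives an open immersion $\wh f:\mf V\to\mf U$. A sheaf of modules on $\mf U$ is \emph{finite} if its sections over each affine open set form a finitely generated module. Harbater, Hartmann and Krashen \cite[Theorem~6.5]{HHK} considered the case in which $\ms X$ is quasi-projective over a complete discrete valuation ring and $X$ is the closed fiber. They proved that if $U\smallsetminus V$ has codimension at least two in $U$, then $\wh f_*\ms F$ is finite for every torsion-free coherent sheaf $\ms F$ on $\mf V$. Such a sheaf need not come from a scheme, and $\wh f_*\ms F$ need not be coherent.

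For other closed subsets, codimension is the wrong invariant. For example, let $\ms X$ be the cone $xw=yz$, let $U=X$ be the plane $x=y=0$, and let $V$ be the complement of the origin. Then $x/z=y/w$ is regular on $\mf V$ but is not integral over $\mc O(\mf U)$. So even $\wh f_*\mc O_{\mf V}$ is not finite.

For $z\in X$, let $\cd_z(X)$ be the largest $i$ such that $H^i_I(\mc O_{\ms X,z})\ne0$, where $I$ is the ideal of $X$. We prove the following result.

\begin{thm*}[see Theorems~\ref{mero}, \ref{main} and \ref{converse}]
Let $\ms X$ be a normal scheme that is essentially of finite type over a field or a complete discrete valuation ring. Let $X\subseteq\ms X$ be any closed subset, and let $f:V\hookrightarrow U$ be an inclusion of open subsets of $X$. Suppose that
\begin{equation}\label{star}
\cd_z(X)\le\dim\mc O_{\ms X,z}-2 \tag{$*$}
\end{equation}
for every $z\in U\smallsetminus V$. Then $\wh f_*\ms F$ is finite and torsion-free for every torsion-free coherent sheaf $\ms F$ on $\mf V$, and every meromorphic function on $\mf V$ extends to $\mf U$.

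Conversely, suppose that $X$ lies in the closed fiber and that $U\smallsetminus V$ consists of non-isolated closed points. If $\wh f_*\mc O_{\mf V}$ is finite, then \eqref{star} holds.
\end{thm*}

At non-closed points, \eqref{star} is necessary in the weaker sense that finiteness cannot survive localization without it. If $X$ is the closed fiber, then $I$ is the radical of a principal ideal, and \eqref{star} is the codimension hypothesis of \cite{HHK}. If $\ms X$ is smooth over a field and $X$ is normal, of any codimension, then \eqref{star} holds at every point of codimension at least two in $X$, by the second vanishing theorem \cite[Theorem~2.9]{HL}.

For sheaves that are completions of algebraic sheaves, results under hypotheses like \eqref{star} follow from local duality; see for instance \cite{Asg} and the chapter ``Algebraic and Formal Geometry'' of \cite{stacks}. The difficulty lies in the other sheaves, or equivalently in meromorphic functions. Here the closest result is due to Faltings \cite{Fal}. He proved that meromorphic functions on the punctured formal spectrum of a complete local domain $A$ are rational if $I$ is \emph{generated by at most $\dim A-2$ elements}. That hypothesis is more restrictive than \eqref{star}, even up to radical. For example, the cone over a curve of bidegree $(2,1)$ on a quadric surface has affine complement in the quadric cone, but is not the zero set of one function.

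The passage from generators to cohomological dimension has a history in the projective case. Speiser \cite{Spe80} stated that a closed subset $Y$ of a smooth projective variety $P$ is G3 if $P\smallsetminus Y$ has cohomological dimension at most $\dim P-2$. De Fernex and Lau \cite[Section~3]{dFL} point out that his proof is incorrect, and they prove that the function field of $P$ is algebraically closed in the field of formal meromorphic functions. Speiser's statement follows by applying our theorem to a cone (Corollary~\ref{speiser}).

The proof passes through non-archimedean analysis. A formal meromorphic function converges on a tube around $V$, away from a thin neighborhood of its poles. There it can be approximated by algebraic functions. One can extract roots of algebraic functions, and this turns the qualitative hypothesis \eqref{star} into an extension theorem with linear bounds. A count of lengths then shows that the extended function is rational.

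\smallskip

{\bf Structure of the manuscript:} Section~\ref{background} collects the known results that we use, and Section~\ref{lemmas} contains three lemmas about lengths. Approximation is proved in Section~\ref{approx}, convergence in Section~\ref{tubes}, and extension in Section~\ref{extension}. These are combined in Section~\ref{local} to treat complete local rings. Section~\ref{push} deduces the finiteness theorem. Section~\ref{sharp} contains the converse and the application to projective varieties.

\section{Background and context}\label{background}

Schemes and formal schemes are Noetherian. We write $Z(J)$ for the zero set of an ideal $J$, and $\ell$ for length. Analytic spaces are those of Berkovich \cite{Ber}. Their points are written as additive semivaluations.

If $\mf W$ is the completion of an excellent normal scheme along a closed subset, then the ring of each connected affine open subset of $\mf W$ is a normal domain. A \emph{meromorphic function} on $\mf W$ is given locally by elements of the fraction fields of these rings. We write $\mc M(\mf W)$ for the ring of such functions. If $\mf W$ is connected, it is a field, and it injects into $\mc M(\mf W')$ for every flat morphism $\mf W'\to\mf W$ with $\mf W'$ non-empty. The \emph{ideal of denominators} $\{b\in\mc O_{\mf W}\mid b\phi\in\mc O_{\mf W}\}$ of a meromorphic function $\phi$ is coherent. Hence $\mc M(\Spf A)=\Frac A$ in the connected affine case.

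Given ideals $I\subseteq\mf z$ of a ring $A$, and an $A$-algebra $B$, we write $\mf V_B$ for the completion of $\Spec B\smallsetminus Z(\mf z)$ along $Z(I)$. A coherent ideal $\ms D$ on $\mf V_A$ determines ideals
\begin{equation}\label{aN}
\mf a_N=\ker\bigl(A\to\Gamma(\mf V_A,\mc O/(\ms D+I^N))\bigr).
\end{equation}
They satisfy $\mf a_N\mf a_{N'}\subseteq\mf a_{N+N'}$.

Let $\cd(A,I)$ be the largest $i$ with $H^i_I(A)\ne0$; see \cite{BS} for its properties. It does not increase under ring homomorphisms, and it is preserved by faithfully flat ones. It is at least the height of each minimal prime of $I$. If $A$ is a complete local domain of dimension $n$ and $\dim A/I>0$, then $\cd(A,I)<n$ by the Hartshorne--Lichtenbaum theorem. By the Mayer--Vietoris sequence, $\cd(A,I)\le n-2$ therefore implies that the punctured spectrum of $A/I$ is connected.

\begin{thm}[Izumi, Rees; see \cite{Rees}, \cite{HS}]\label{izumi}
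Let $(S,\mf n)$ be an excellent normal local domain, and let $v$ be a divisorial valuation centered at $\mf n$. Then $v\le C\ord_{\mf n}$ on $S$, for some constant $C$.
\end{thm}

For a domain $S$, let $\bY_S$ be the Riemann--Zariski space of those valuation rings of an algebraic closure of $\Frac S$ that contain $S$. As a ringed space, it is the inverse limit of the projective alterations of $\Spec S$. We write $H^i_{\mf b}$ for cohomology with supports in the preimage of $Z(\mf b)$.

\begin{thm}\label{vanishing}
Let $S$ be an excellent domain with a dualizing complex, and let $\mf b$ be an ideal. Then $H^i_{\mf b}(\bY_S,\mc O)=0$ for $i<\hgt\mf b$.
\end{thm}

\begin{proof}
By localizing at an associated prime of the first non-zero cohomology module, we may assume that $S$ is local with maximal ideal $\mf b$. The group in question is the direct limit of the groups $H^i_{\mf b}(Y,\mc O_Y)$, over the projective alterations $Y$. Let $i<\dim S$.

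In residue characteristic zero, the regular $Y$ are cofinal. For them the group vanishes, by the dual form of Grauert--Riemenschneider vanishing \cite[Theorem~B]{Mur}. In positive residue characteristic, the direct limit over the finite covers of any $Y$ vanishes. This is a theorem of Bhatt \cite{Bha}, extending Hochster and Huneke \cite{HH}; see \cite[Proposition~3.6]{BMP}, applied to the big and semiample line bundle $\mc O_Y$.
\end{proof}

\section{Three general lemmas}\label{lemmas}

The first lemma says that a formal divisor imposes no more conditions, in order of magnitude, than an algebraic one.

\begin{lem}\label{count}
Let $A$ be an excellent normal domain, and let $\mf z\supseteq I$ be a prime of height $n\ge2$. Let $\ms D$ be a coherent ideal that is non-zero on every connected component of $\mf V_A$. Then
\[\ell\bigl(A_{\mf z}/(\mf a_N+\mf z^N)\bigr)=O(N^{n-1}).\]
In particular, $\mf a_N$ contains an element whose order in $A_{\mf z}$ is $o(N)$.
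\end{lem}

\begin{proof}
Put $\ms T=\mc O/\ms D$. Let $B_j$ be the image of $I^j$ in $\Gamma(\mf V_A,I^j\ms T/I^{j+1}\ms T)$. Then $B=\bigoplus B_j$ is a quotient of $\gr_IA$ without $\mf z$-torsion, and it agrees with $\gr_I\ms T$ outside $Z(\mf z)$. For $y\in Z(I)\smallsetminus Z(\mf z)$ we have $\dim B_y=\dim\ms T_y<\dim A_y$, whereas $\gr_IA_y$ is equidimensional of dimension $\dim A_y$. So $\Spec B$ contains no irreducible component of $\Spec\gr_IA$.

Now localize at $\mf z$. Then $\dim B\le n-1$, and so $\sum_{j<N}\ell(B_j/\mf z^NB_j)=O(N^{n-1})$. The module $\mf a_j/\mf a_{j+1}$ contains $B_j$, and the quotient $Q_j$ is a submodule of finite length of $H^1_{\mf z}(B_j)$. Choose $x\in\mf z$ that is regular on $B$. Then
\[\ell(Q_j/\mf z^NQ_j)\le N\ell(Q_j/xQ_j)=N\ell(0:_{Q_j}x)\le N\ell\bigl(H^0_{\mf z}(B_j/xB_j)\bigr).\]
The graded module $H^0_{\mf z}(B/xB)$ is finite over $B$, is killed by a power of $\mf z$, and has dimension at most $n-2$. So the right side, summed over $j<N$, is $O(N^{n-1})$. Since $A/\mf a_N$ has a filtration with quotients $B_j$ and $Q_j$ for $j<N$, the first assertion follows. The second follows because $\ell(A/\mf z^m)$ grows like $m^n$.
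\end{proof}

\begin{lem}\label{rank}
Let $A$ be a Noetherian domain that is complete with respect to a prime $\mf z$ of height $n$. Let $M\supseteq A$ be a finite $A$-module with a separated decreasing filtration, such that $\mf zF^i\subseteq F^{i+1}$ and $F^i=M$ for $i\ll0$. Give $A$ the induced filtration. If $\gr M$ is finite over $\gr_{\mf z}A$ and $\dim(\gr M/\gr A)_{\mf z}<n$, then $M/A$ is a torsion module.
\end{lem}

\begin{proof}
Lift homogeneous generators of $\gr M$. By successive approximation, $F^i\subseteq\mf z^{i-i_0}M$, where $i_0$ bounds their degrees. So $P=(M/A)_{\mf z}$ satisfies
\[\ell(P/\mf z^NP)\le\sum_{i<N+i_0}\ell\bigl((\gr_iM/\gr_iA)_{\mf z}\bigr)=O(N^{n-1}).\]
Hence $\dim P<n$.
\end{proof}

The last lemma is an integral form of Bernstein's inequality, and its proof follows Joseph's proof of that inequality. Let $\Lambda$ be a discrete valuation ring with uniformizer $\pi$. Fix an integer $\rho\ge1$, and put $D_\alpha=\pi^{\rho|\alpha|}\partial^{(\alpha)}$, where the $\partial^{(\alpha)}$ are the Hasse derivatives in $x=(x_1,\dots,x_d)$. Let $\mc D$ be the $\Lambda$-algebra of differential operators with basis $x^\beta D_\alpha$.

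\begin{lem}\label{bernstein}
If a $\mc D$-module $Q$ satisfies $\ell_\Lambda(Q)<a\binom{m+d}d$, then $\pi^{a+2\rho m}Q=0$.
\end{lem}

\begin{proof}
The $\Lambda$-module $\pi^aQ$ needs fewer than $\binom{m+d}d$ generators. So every submodule of its endomorphism ring needs fewer than $\binom{m+d}d^2$ generators. Hence the two-sided ideal $J\subseteq\mc D$ that annihilates $\pi^aQ$ contains an operator $\sum_{|\alpha|\le m}P_\alpha(x)D_\alpha$ with $\deg P_\alpha\le m$, in which some coefficient is a unit.

Taking commutators with the $x_i$ shows that $\pi^{\rho|\gamma|}\sum_{\alpha\ge\gamma}P_\alpha D_{\alpha-\gamma}\in J$. By descending induction on $\gamma$, we get $\pi^{\rho m}P_\gamma\in J$ for all $\gamma$. By the Leibniz rule, $J\cap\Lambda[x]$ is stable under each $D_\alpha$. By Taylor's formula, $\pi^{\rho m}$ times any coefficient of $P_\gamma$ is a $\Lambda[x]$-linear combination of the $D_\alpha(P_\gamma)$. So $\pi^{2\rho m}\in J$.
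\end{proof}

\section{Approximation by algebraic functions}\label{approx}

In this section $\Lambda$ is a complete discrete valuation ring with uniformizer $\pi$ and fraction field $F$. Semivaluations are normalized by $v(\pi)=1$.

Over $\mathbb C$, statements like the next one rest on the solution of the Levi problem; compare \cite{DLS}. We replace the envelope of holomorphy by an affinoid space that is constructed by counting. The idea of studying envelopes through the growth of spaces of functions goes back to Bishop \cite{Bis}.

\begin{thm}\label{nash}
Let $\mc W$ be a separated $F$-analytic space with an \'etale map $x=(x_1,\dots,x_d)$ to the open unit polydisc, and let $\mc K\subseteq\mc W$ be a compact strictly analytic domain. Then every $h\in\mc O(\mc W)$ is a uniform limit on $\mc K$ of elements of $\mc O(\mc K)$ that are separably algebraic over $F(x)$.
\end{thm}

\begin{proof}
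\emph{Step 1: A filtration.} We may enlarge $\mc K$ and treat its connected components separately. We may also make a finite Galois extension of $F$, since approximations $\eta$ descend by $\eta\mapsto\Tr(\lambda\eta)$, where $\Tr\lambda=1$. So we assume that $\mc K$ is a connected finite union of connected strictly affinoid domains $\mc K_i$, that $\mc K_i$ lies in the interior of another such domain $\mc K_i'$, and that $\mc K_1$ has an $F$-point $\xi$.

Let $B$ be the ring of functions on $\bigcup\mc K_i'$ that are bounded by $1$. By the implicit function theorem, small translations lift to each of our affinoid domains. So for large $\rho$ the operators $D_\alpha$ act on $B$, and $x=x(\xi)+\pi^\rho y$ identifies the closed unit polydisc with a subdomain of $\mc K_1$. This gives a map $B\to\Lambda\langle y\rangle$. Let $v$ be the resulting Gauss valuation on $B$.

The ring $S_i$ of functions bounded by $1$ on $\mc K_i'$ is normal and topologically of finite type over $\Lambda$. In particular it is excellent \cite{KuSh}. The domain $\mc K_i$ reduces to a single closed point $\mf n_i$ of $\Spec S_i$, of height $d+1$. Consider the following functions on $S_i$: the order at $\mf n_i$, the minimum of the semivaluations in $\mc K_i$, and any one divisorial valuation in $\mc K_i$. By compactness and Theorem~\ref{izumi}, each is bounded by a constant multiple of the others. Each non-empty $\mc K_i\cap\mc K_j$ contains a divisorial valuation, and $\mc K$ is connected. So for a suitable integer $q$, the ideals $F^N=\{b\in B\mid v(b)\ge qN\}$ satisfy
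\begin{equation}\label{FN}
|b|_{\mc K}\le|\pi|^{3N}\ \text{ for }b\in F^N,\qquad \ell(B/F^N)=O(N^{d+1}).
\end{equation}
They are stable under $\mc D$.

\emph{Step 2: Finite generation.} For $b\ne0$ let $\nu(b)\in\mathbb N\times\mathbb N^d$ consist of $v(b)$ and the lexicographically least exponent in the reduction of $\pi^{-v(b)}b$. These values form a semigroup $\Sigma$ that generates $\mathbb Z^{1+d}$. For every $\Lambda$-submodule $P\subseteq B$, the length of its image in $B/F^N$ is the number of values of $\nu$ on $P$ with first coordinate less than $qN$.

We use Okounkov's method. A finitely generated subsemigroup that generates $\mathbb Z^{1+d}$ contains all lattice points in some translate of its cone \cite[Theorem~1.4]{KK}. So by \eqref{FN}, the slices of the cone of $\Sigma$ have finite volume, and hence are bounded. Exhausting that cone, we find for each $\epsilon>0$ elements $b_1,\dots,b_r\in B$ whose monomials account for all but $\epsilon N^{d+1}$ of the values with first coordinate less than $2qN$, for all large $N$. We fix $\epsilon$ small in terms of $\rho$ and $d$. Choose $N_0$ with $v(b_j)\le qN_0/4$ for all $j$, and put
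\[B^*=B\bigl[\pi^{-3N_0}F^{N_0},\ \pi^{-N}F^N\ (N\ge1)\bigr]\subseteq B[1/\pi].\]
This ring is stable under $\mc D$, and its elements are bounded by $1$ on $\mc K$.

A monomial in the $b_j$ that lies in $F^N$ is a product of $\lfloor4N/(5N_0)\rfloor$ elements of $F^{N_0}$. So for large $N$ it lies in $\pi^{2N}B^*$, as does $F^{2N}$. Hence the image of $F^N$ in $B^*/\pi^{2N}B^*$ is a $\mc D$-module of length at most $\epsilon N^{d+1}$. By Lemma~\ref{bernstein}, with $a=\lfloor N/4\rfloor$ and $m=\lfloor N/(8\rho)\rfloor$, it is killed by $\pi^{\lfloor N/2\rfloor}$. Thus $\pi^{-N}F^N\subseteq\pi B^*$ for all large $N$.

Each of the finitely many other generating modules has an image of finite length in $B^*/\pi B^*$. So that ring is finitely generated over $\Lambda/\pi$, say of dimension $d'$. Lift its generators to $\pi^{-c}B$. The monomials of degree at most $N$ in these lifts span a submodule of $B^*/\pi^NB^*$ whose length is at least a constant times $N^{d'+1}$. This length is also at most $\ell(B/F^{(c+1)N})$. Hence $d'\le d$.

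\emph{Step 3: \'Etaleness.} Let $\mc A$ be the image of $\wh{B^*}[1/\pi]$ in $\mc O(\mc K)$, where the completion is $\pi$-adic. By Step~2 it is an affinoid algebra of dimension at most $d$. It is an integral domain, and it contains $h$ and the $x_i$. The Taylor map $b\mapsto\sum\pi^{|\alpha|}D_\alpha(b)y^\alpha$ defines an action of the closed unit polydisc on the spectrum of $\mc A$. This action lifts translation by $\pi^{\rho+1}y$.

Choose a rigid point of $\mc K$ that maps to a regular point $\mf m$ of $\mc A$. Since $\mc K$ is \'etale over the polydisc, the residue field extension at $\mf m$ is separable, and a regular system of parameters on the polydisc stays independent in $\mf m/\mf m^2$. As $\dim\mf m/\mf m^2\le d$, the map $F\langle x\rangle\to\mc A$ is unramified at $\mf m$. So the ramification locus is an invariant Zariski closed subset of dimension less than $d$. Every orbit maps onto a $d$-dimensional polydisc. Hence this locus is empty and $\dim\mc A=d$, and $\mc A$ is \'etale over $F\langle x\rangle$.

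By \cite[Proposition~1.7.1]{Hub}, $\mc A\cong F\langle x,z_1,\dots,z_s\rangle/(P_1,\dots,P_s)$ with $\det(\partial P_i/\partial z_j)$ invertible, and a small change in the $P_i$ does not change this $F\langle x\rangle$-algebra. So the $P_i$ may be taken to be polynomials. Then the image of $F[x,z]$ is dense in $\mc A$ and is separably algebraic over $F(x)$.
\end{proof}

\section{Formal functions on tubes}\label{tubes}

Until the end of the proof of Theorem~\ref{local thm}, we fix the following situation. The ring $(A,\mf m)$ is a complete normal local domain of dimension $n$ with fraction field $K$. We are given ideals $0\ne I\subseteq\mf q$, where $\mf q$ is $\mf m$-primary and $\cd(A,I)\le n-2$. We put $V=Z(I)\smallsetminus\{\mf m\}$ and $\mf V=\mf V_A$. Thus $V$ is connected, and every component of $Z(I)$ has dimension at least two.

We are also given a projective birational morphism $Y\to\Spec A$ with $Y$ regular, such that $I\mc O_Y$ and $\mf q\mc O_Y$ are invertible and $Z(I\mc O_Y)$ has strict normal crossings. Let $E_0$ be the divisor defined by $\mf q\mc O_Y$. Let $E_1,\dots,E_s$ be the components of $Z(I\mc O_Y)$ that do not lie in $E_0$, and let $E=E_1+\dots+E_s$. By Zariski's connectedness theorem, $E$ is connected.

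\begin{prop}\label{poles}
There is an integer $c_0\ge1$ such that for all $N\ge1$ and all $\sigma\in\Gamma(V,\mc O/I^{c_0N})$, the pullback of $\sigma$ to $NE\smallsetminus E_0$ extends to a section of $\mc O_{NE}(c_0NE_0)$.
\end{prop}

\begin{proof}
The schemes $NE\cap aE_0$ have no embedded points, and each of their generic points lies on just one $E_j$. So it suffices to prove the assertion with each $E_j$ in place of $E$. Call $E_j$ \emph{good} if this holds. Since $E$ is connected, it suffices to show that $E_j$ is good in each of two cases:
\begin{enumerate}[(i)]
\item the image of $E_j$ in $\Spec A$ has dimension at least two;
\item $E_j$ meets a good component $E_l$, with $l\ne j$.
\end{enumerate}

The closed fiber of $E_j$ is a connected divisor. Its components $\Gamma$ are projective varieties of dimension $n-2\ge1$. We compute degrees on them using a fixed ample class. Since $\mc O(-E_0)$ is generated by $\mf q$, we have $\deg_\Gamma(-E_0)\ge0$ for all $\Gamma$. In case~(i), this degree is positive on some component $\Gamma_0$; otherwise a single element of $\mf q$ would generate $\mf q\mc O_{E_j}$. In case~(ii), $\deg_\Gamma E_l\ge0$ for all $\Gamma$, and again it is positive on some $\Gamma_0$.

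Order the components so that each $\Gamma_i$ with $i>0$ meets an earlier one. If $a_0\gg a_1\gg\dots>0$, then $\sum a_i\Gamma_i$ has positive degree on each $\Gamma_i$ with $i>0$. Put $B=qE_0-\sum a_i\Gamma_i$. Let $E'=0$ in case~(i), and let $E'=qE_l$ in case~(ii). For large $q$, the divisor $B$ on $E_j$ is effective and $\deg_\Gamma(E'-B)>0$ for all $\Gamma$. After multiplying $B$ and $E'$ by an integer, these degrees are as large as we like.

Each $\Gamma$ is a connected component of the intersection of $E_j$ with a component of $E_0$. So $B$ extends to a Cartier divisor on $NE_j$. Let $t$ and $\beta$ be local equations of $E_j$ and $B$. Let $\mc N$ be the sheaf of functions on $NE_j$, with poles along $E_0$, that is generated by the elements $t^i/\beta^{i+1}$. It has a filtration with quotients $\mc O_{E_j}((i+1)B-iE_j)$, for $0\le i<N$. So $\mc N(aE_0-NE')|_{E_0}$ has a filtration with quotients
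\[\mc O_\Gamma\bigl((i+1)B-iE_j+aE_0-NE'-D\bigr),\]
where $D$ ranges over a fixed finite set of divisors. For $a\ge0$ these have negative degree, by the choice of $B$ and $E'$. Hence that sheaf has no non-zero sections.

Now let $\sigma$ be given modulo a sufficiently large linear power of $I$. It is a section of $\mc N(aE_0)$ for some $a$. In case~(ii), its restriction to $NE'$ has pole at most $c'NE_0$, with $c'$ independent of $N$ and $\sigma$. In case~(i), put $c'=0$. The sheaf $\mc N/\mc N(-NE')$ has no sections supported on $E_0$. So if $a>c'N$, then $\sigma|_{E_0}$ lies in $\mc N(aE_0-NE')|_{E_0}$, and therefore vanishes. Thus we can lower $a$ to $c'N$. Since $\mc N\subseteq\mc O(NB)$, it follows that $E_j$ is good.
\end{proof}

By the theorems of Cohen and Gabber \cite[Expos\'e~VI]{ILO}, $A$ is finite and generically \'etale over a subring $R=\Lambda[[x_1,\dots,x_{n-1}]]$. Here $\Lambda$ is a complete discrete valuation ring, with uniformizer $\pi$ and fraction field $F$. Choose a non-zero $\Delta\in\pi R\cap I$ such that $A[1/\Delta]$ is \'etale over $R[1/\Delta]$ and $Y\to\Spec A$ is an isomorphism over $A[1/\Delta]$.

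Let $\mc W$ be the $F$-analytic space of semivaluations $v$ on $A$ with $v(\pi)=1$, $v(\mf m)>0$ and $v(\Delta)<\infty$. It is \'etale over the open unit polydisc. Each $v\in\mc W$ has a center on $Y$, and we write $v(E)$ for the value of a local equation of $E$ there. For a non-zero $g\in\Delta A$, put
\[\mc T_c=\{v\in\mc W\mid v(E)\ge c\,v(\mf q)\},\qquad \Omega(g,l)=\{v\in\mc W\mid v(g)\le l\,v(\mf q)\}.\]

By a \emph{chart} we mean a finitely generated $A$-algebra $S\subseteq K$ such that $\mf m\subseteq\sqrt{\pi S}$ and $\Spec S[1/\pi]$ is open in $\Spec A[1/\Delta]$. If $\wh S$ is its $\pi$-adic completion, then $\wh S[1/\pi]$ is the ring of a strictly affinoid domain in $\mc W$. Cover $Y$ by finitely many affine open sets $\Spec S_Y$ on which $E$ and $E_0$ have equations $t$ and $u$. For integers $c$ and $l$, the domains $\Omega(g,l)$ and $\mc T_c\cap\Omega(g,l)$ are covered by the charts $S_Y[u^l/g]$ and $S_Y[t/u^c,u^l/g]$, respectively. In particular they are compact.

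\begin{prop}\label{converge}
There is an integer $c$ with the following property. Let $\phi\in\mc M(\mf V)$, and define $\mf a_N$ by \eqref{aN} from its ideal of denominators. For large $N$ and $b\in\mf a_N$, the function $\phi$ determines an analytic function $\phi^{\rm an}$ on the open set
\[\{v\in\mc W\mid v(E)>c\,v(\mf q),\ v(b)<N\,v(\mf q)\},\]
and $|\pi^cb\phi^{\rm an}|\le1$ there. On common domains, $\phi^{\rm an}$ is independent of $(b,N)$, and $\phi\mapsto\phi^{\rm an}$ is $A$-linear and multiplicative.
\end{prop}

\begin{proof}
Work on $\Spec S_Y$, and put $\tau=t/u^{c_0}$. Let $\sigma\in\Gamma(V,\mc O/I^{c_0M})$. By Proposition~\ref{poles}, for each $i\le M$ it is represented modulo $t^i$ by an element of $u^{-c_0i}S_Y$. Consecutive representatives differ by an element of $u^{-c_0}\tau^iS_Y$. So $\sigma$ is represented modulo $t^M$ by an element of $u^{-c_0}S_Y[\tau]$. This element is unique modulo $u^{-c_0}\tau^MS_Y[\tau]$, since $S_Y[\tau]/(\tau)=S_Y/(t)$ has no $u$-torsion.

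Let $\ms L=\mc O+\mc O\phi$. By the Artin--Rees lemma there is an $e$ with $\mc O\cap I^M\ms L\subseteq I^{M-e}\mc O$ for all $M\ge e$. Since $b^i\in\mf a_{iN}$, we have $b^i\phi\in\mc O+I^{iN}\ms L$. So $b^i\phi$ determines a section $\sigma_i$ of $\mc O/I^{iN-e}$ on $V$. For large $N$, the integer $M_i=\lfloor(iN-e)/c_0\rfloor$ is at least $iN/(2c_0)$. Let $r_i\in u^{-c_0}S_Y[\tau]$ represent $\sigma_i$. Then
\[r_{i+1}-br_i\in u^{-c_0}\tau^{M_i}S_Y[\tau].\]
If $c\ge7c_0$, then on the given open set $v(\tau^{M_i})\ge3iN\,v(u)$ and $v(b^i)\le iN\,v(u)$. So $r_i/b^i$ converges, uniformly on compact subsets. The limit $\phi^{\rm an}$ satisfies $|u^{c_0}b\phi^{\rm an}|\le1$. As $v(\mf q)$ is bounded on $\mc W$, this gives the stated bound after enlarging $c$. By the uniqueness above, the limits for different $S_Y$ glue.

For another pair $(b',N')$, and $iN=i'N'$, we have $b'^{i'}\sigma_i\equiv b^i\sigma'_{i'}$ modulo $I^{iN-O(1)}$. Similarly, if $\sigma_i,\sigma_i',\sigma_i''$ belong to $\phi,\phi',\phi\phi'$ and the same $b$, then $b^i\sigma_i''\equiv\sigma_i\sigma_i'$. In each case, we pass to representatives and divide by an element of value at most $2iN\,v(u)$. The error still tends to zero. Linearity is proved in the same way.
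\end{proof}

\section{Extension from tubes}\label{extension}

The next lemma concerns an arbitrary Noetherian ring $A_0$. Its point is that $N_1$ does not depend on $S$.

\begin{lem}\label{koszul}
Let $J\subseteq\mf z$ be ideals of $A_0$, with $\mf z$ prime and $\cd((A_0)_{\mf z},J)\le e$. Let $N_0\ge1$. After inverting an element of $A_0\smallsetminus\mf z$, there is an $N_1\ge N_0$ with the following property. For every $A_0$-algebra $S$ as in Theorem~\ref{vanishing}, and every ideal $\mf b\subseteq S$, the map
\[H^i_{\mf b}(\bY_S,\mc O/J^{N_1})\to H^i_{\mf b}(\bY_S,\mc O/J^{N_0})\]
is zero for $i<\hgt\mf b-e$.
\end{lem}

\begin{proof}
Let $J=(f_1,\dots,f_r)$, let $K_N$ be the Koszul complex on $f_1^N,\dots,f_r^N$, and let $K_N^\vee$ be its dual. Then $\varinjlim H^j(K_N^\vee)=H^j_J(A_0)$. So after inverting an element, there is an $N$ such that $K_{N_0}^\vee\to K_N^\vee$ is a composite of $r$ maps that vanish on $H^j$ for all $j>e$. This composite factors through $P=\tau_{\le e}K_N^\vee$ in the derived category. Put $\mathbf B=R\Gamma_{\mf b}(\bY_S,\mc O)$. Then $K_N\otimes\mathbf B\to K_{N_0}\otimes\mathbf B$ factors through $R\!\operatorname{Hom}(P,\mathbf B)$. By Theorem~\ref{vanishing}, it is zero on cohomology in degrees less than $\hgt\mf b-e$.

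In a valuation ring, the $f_j^N$ generate $J^N=(a)$. If $a\ne0$, the differential of $K_N$ is $a$ times an exact differential. In positive degrees, the map $K_{2N}\to K_N$ is divisible by $a$. So it is zero on higher homology, whether or not $a=0$. Hence on $\bY_S$, the map $K_{2^rN}\to K_N$ factors through $H_0(K_{2^rN})=\mc O/J^{2^rN}$. Thus $\mc O/J^{2^rN}\to\mc O/J^{N_0}$ factors through $K_N\to K_{N_0}$, and we take $N_1=2^rN$.
\end{proof}

Let $\bY=\bY_A$, and let $\bY_0$ be its closed fiber. Let $\bT_c$ and $\bT_c'$ be the open subsets on which $t/u^c$ and $u^c/t$, respectively, are regular. They cover $\bY$, and $\bY\smallsetminus\bT_c\subseteq\bY_0$. On $\bT'_c$, the ideal $I\mc O$ contains a fixed power of $\mf q\mc O$.

\begin{lem}\label{sections}
For each $c\ge1$ there are integers $k\ge k_0\ge4$ such that the following hold.
\begin{enumerate}[(a)]
\item A global section of $\mc O/\mf q^{k_0}$ that vanishes on $\bT_{c+1}$ vanishes modulo $\mf q^4$.
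\item Every section of $\mc O/\mf q^k$ on $\bT_c$ agrees on $\bT_{c+1}$, modulo $\mf q^{k_0}$, with a global section of $\mc O/\mf q^{k_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{koszul} for $A_0=S=A$, $J=I$, $\mf b=\mf m$ and $i=0,1$.

For (a), take $N_1$ corresponding to $N_0=4$, and choose $k_0\ge4$ with $\mf q^{k_0}\subseteq I^{N_1}$ on $\bT'_{c+1}$. The given section on $\bT'_{c+1}$ and the zero section on $\bT_{c+1}$ glue to an element of $H^0_{\mf m}(\bY,\mc O/I^{N_1})$. This element vanishes modulo $I^4\subseteq\mf q^4$.

For (b), take $N_1$ corresponding to $N_0=k_0$, and choose $k\ge k_0$ with $\mf q^k\subseteq I^{N_1}$ on $\bT'_c$. Put $\mathbf C=\bY\smallsetminus\bT_c$. The given section $\sigma$, restricted to $\bT_c'\smallsetminus\mathbf C$, has a boundary in $H^1_{\mathbf C}(\bY,\mc O/I^{N_1})$. Consider the exact sequence
\[H^0_{\mf m}(\bT_c,\mc O/I^{k_0})\to H^1_{\mathbf C}(\bY,\mc O/I^{k_0})\to H^1_{\mf m}(\bY,\mc O/I^{k_0}).\]
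The boundary of $\sigma$ maps to zero on the right. So it comes from an element $\beta$ on the left. Then $\sigma-\beta$ extends across $\mathbf C$, and it gives a global section of $\mc O/\mf q^{k_0}$.

It remains to see that $\beta$ vanishes modulo $\mf q^{k_0}$ on $\bT_{c+1}$. Put $\tau=t/u^c$ and $S=S_Y[\tau]$. Then $IS\subseteq\tau S$, and $(\tau,u)$ has height at least two. By Theorem~\ref{vanishing}, $H^0_{(\tau,u)}(\bY_S,\mc O/\tau^{k_0})=0$. So $\beta$ vanishes modulo $\tau^{k_0}$. This suffices, because $\tau\in\mf q\mc O$ on $\bT_{c+1}$.
\end{proof}

Call an analytic function \emph{algebraic} if it is separably algebraic over $K$. Such functions can be viewed as locally constant functions on $\bY_0$. Let $\bar K$ be the algebraic closure used to define $\bY$. Call a function with values in $K^{\rm sep}$ \emph{equivariant} if it commutes with $\operatorname{Aut}(\bar K/K)$.

\begin{lem}\label{dictionary}
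Let $S$ be a chart.
\begin{enumerate}[(a)]
\item An algebraic $\eta\in\wh S[1/\pi]$ with $|\eta|\le1$ determines an equivariant locally constant function $\zeta:\bY_S\cap\bY_0\to K^{\rm sep}$, with $\zeta(O)\in O$ for all $O$.
\item An equivariant locally constant function $\zeta:\bY_S\cap\bY_0\to K^{\rm sep}$, with $\zeta(O)\in O$ for all $O$ of rank one, determines an element $\eta\in\wh S[1/\pi]$ with $|\eta|\le1$.
\end{enumerate}
Both constructions are homomorphisms of $A$-algebras, and they commute with enlarging $S$.
\end{lem}

\begin{proof}
For a finite Galois extension $L/K$, let $S_L$ be the normalization of $S$ in $L$. By excellence, $\wh S_L$ is normal.

In (a), choose $L$ to split an equation for $\eta$. Then $\eta\in\wh S_L$. If $\mf p$ is the center of $O$, then $(\wh S_L)_{\mf p}$ is a domain that is faithfully flat over $(S_L)_{\mf p}$. So the image of $\eta$ there is one of the roots, and it lies in $(S_L)_{\mf p}\subseteq O$. This root is locally constant in $\mf p$, and we call it $\zeta(O)$.

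In (b), $\zeta$ descends to the closed fiber of some normal alteration of $\Spec S$. By Stein factorization, it descends to $Z(\pi S_L)$ for some $L$, which we may take to contain the values of $\zeta$. (Purely inseparable extensions do not change the topological space.) A Noetherian normal local domain is the intersection of the discrete valuation rings that dominate it. So $\zeta(\mf p)\in(S_L)_{\mf p}$ for all $\mf p\in Z(\pi S_L)$. Thus $\zeta$ defines a Galois invariant function on $\Spf\wh S_L$. By flatness of completion, this function lies in $\wh S[1/\pi]$.

The last assertion is clear from the constructions.
\end{proof}

\begin{prop}\label{extend}
Let $c$ and $k$ be as in Lemma~\ref{sections}. Let $0\ne g\in\Delta A$, and let $l$ be a positive integer. Let $\mc H(g,l)$ be the ring of functions on $\mc T_c\cap\Omega(g,kl)$ that extend analytically to a neighborhood. Then there is a homomorphism of $A$-algebras
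\[\varepsilon:\mc H(g,l)\to\mc O(\Omega(g,l))\]
that preserves the property of being bounded by $1$. Given a second pair $(g',l')$, the maps $\varepsilon$ for $(g,l)$ and for $(g^{l'}g'^{\,l},ll')$ commute with restriction.
\end{prop}

\begin{proof}
By Theorem~\ref{nash}, it suffices to define $\varepsilon$ on the algebraic functions that are bounded by $1$. We can then invert $\pi$ and pass to limits.

Let $\bar A$ be the integral closure of $A$ in $\bar K$, and choose $\gamma=g^{1/l}\in\bar A$. The two domains correspond to the sets
\[\mathbf K=\{O\in\bY_0\cap\bT_c\mid\mf q^k\subseteq\gamma O\},\qquad \boldsymbol\Omega=\{O\in\bY_0\mid\mf q\subseteq\gamma O\}.\]
Let $\zeta:\mathbf K\to\bar K$ be locally constant, with $\zeta(O)\in O$ for all $O$. Then $\gamma\zeta$ extends by zero to a section of $\mc O/\mf q^k$ on $\bT_c$. Indeed, it vanishes on the open set where $\gamma\in\mf q^kO$, and that set contains the complement of $\mathbf K$. Let $\sigma(\zeta)$ be the global section given by Lemma~\ref{sections}(b). By Lemma~\ref{sections}(a), $\sigma$ is well defined and $\bar A$-linear modulo $\mf q^4$, and
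\[\sigma(1)\equiv\gamma,\qquad\sigma(\zeta)\sigma(\zeta')\equiv\gamma\sigma(\zeta\zeta')\pmod{\mf q^4}.\]

Let $W\subseteq\mathbf K$ be open and closed, and let $O\in\boldsymbol\Omega$. Then $\sigma(1_W)(\sigma(1_W)-\gamma)\in\mf q^4O$. So $\sigma(1_W)$ is congruent modulo $\mf q^2O$ to exactly one of $0$ and $\gamma$. Let $\widetilde W\subseteq\boldsymbol\Omega$ be the open and closed set on which it is congruent to $\gamma$. The indicator function of $\widetilde W$ is the residue of $\sigma(1_W)/\gamma$. Hence $W\mapsto\widetilde W$ is a homomorphism of Boolean algebras. It does not depend on the choice of $\gamma$, so it commutes with $\operatorname{Aut}(\bar K/K)$. It induces a $\bar K$-algebra homomorphism $\zeta\mapsto\widetilde\zeta$ on locally constant functions.

By Lemma~\ref{dictionary}, this defines $\varepsilon$ once we prove the following claim: if $y\in\bar K$ lies in every member of $W$, then it lies in every $O\in\widetilde W$ of rank one. Let $v$ be the valuation of $O$, with $v(\mf q)=1$, and suppose that $v(y)<0$. After replacing $y$ by a root, we may write $y=a/b$ with $a,b\in\bar A$ and $v(b)<1$. The elements $\sigma_i=\sigma(y^i1_W)$ satisfy $b\sigma_{i+1}\equiv a\sigma_i$ modulo $\mf q^4O$, and $v(\sigma_0)=v(\gamma)\le1$. By induction, $v(\sigma_i)=v(\gamma)+iv(y)$. This is negative for large $i$, a contradiction.

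Finally, the pair $(g^{l'}g'^{\,l},ll')$ replaces $\gamma$ by $\gamma\gamma'$, where $\gamma'=g'^{1/l'}$. It replaces $\sigma(1_W)$ by $\gamma'\sigma(1_W)$. This gives the compatibility.
\end{proof}

\section{The local case}\label{local}

\begin{thm}\label{local thm}
In the situation of Section~\ref{tubes}, we have $\mc M(\mf V)=K$.
\end{thm}

\begin{proof}
Let $\mf n$ be the maximal ideal of $R$, let $w=\ord_{\mf n}$, and let $K_w$ be the completion of $\Frac R$ at $w$. The ring $G=\gr_{\mf n}R$ is a polynomial ring in $n$ variables. Each non-zero $\mu\in K_w$ has an initial form $\ini(\mu)\in\Frac G$.

\emph{Step 1: Evaluation at $w$.} Take $c$ from Proposition~\ref{converge}, and take $k$ from Lemma~\ref{sections} applied to $c+1$. Put $l=\lfloor(N-1)/k\rfloor$ and $m=4\lceil\delta N\rceil$. Here $\delta>0$ is chosen so that for large $N$ we have $2m\,v(\mf n)\le l\,v(\mf q)$ on $\mc W$.

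Given $\phi\in\mc M(\mf V)$, put $\mf b_N=R\cap(\mf a_N+\mf q^N)$. By Lemma~\ref{count},
\begin{equation}\label{bN}
\ell(R/\mf b_N)=O(N^{n-1}).
\end{equation}
Call $b\in\mf b_N$ \emph{small} if $w(b)\le\delta N$. Small elements exist for all large $N$. Take one, with $N$ large, and put $g=b\Delta$. Then $w(g)\le m/2$.

Changing $b$ by an element of $\mf q^N$ changes neither the open set in Proposition~\ref{converge} nor the values $v(b)$ there. So $\phi^{\rm an}\in\mc H(g,l)$, and Proposition~\ref{extend} gives a function $\varepsilon\phi^{\rm an}$ with $|\pi^cb\,\varepsilon\phi^{\rm an}|\le1$. Consider the domain
\[\Omega_R=\{v\mid v(g)\le m\,v(\mf n)\}\]
in the polydisc. It contains $w$, and its preimage in $\mc W$ lies in $\Omega(g,l/2)$. Evaluating $\varepsilon\phi^{\rm an}$ at the points above $w$, we obtain an element $\wh\phi\in A\otimes_RK_w$.

We have $\Omega(g,l/2)\cap\Omega(g',l'/2)\subseteq\Omega(g^{l'}g'^{\,l},ll')$. So the compatibilities in Propositions~\ref{converge} and~\ref{extend} show that $\wh\phi$ is independent of $(b,N)$. Any finite set of functions admits a common $(b,N)$, by Lemma~\ref{count} applied to the product of their ideals of denominators. Hence $\phi\mapsto\wh\phi$ is a homomorphism of $K$-algebras. It is injective, since $\mc M(\mf V)$ is a field.

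It now suffices to show that $\theta=\Tr(\wh\phi)\in K_w$ lies in $\Frac R$ for every $\phi$. Indeed, applying this to $a\phi$ for all $a\in A$ gives $\wh\phi\in K$, and then $\phi\in K$. For each small $b$, the element $\theta$ is the value at $w$ of the function $\Tr(\varepsilon\phi^{\rm an})$ on $\Omega_R$. So every $\mu\in M:=R+R\theta$ is the value at $w$ of a function on $\Omega_R$, again written $\mu$, such that
\begin{equation}\label{growth}
v(\mu)\ge-v(\pi^cb)\ge-(c+1)\,v(g).
\end{equation}

\emph{Step 2: Poles of initial forms.} Let $\Gamma\in G$ be an irreducible form, let $p=\ord_\Gamma\ini(g)$, and let $0\ne\mu\in M$. We claim that
\begin{equation}\label{claim}
\ord_\Gamma\ini(\mu)\ge-(2c+3)p,\qquad\text{provided that }p=0\text{ or }w(\mu)\le m/2.
\end{equation}

Let $S_0$ be the local ring of the blow-up of $\mf n$ at the generic point of $\Gamma$. It is regular of dimension two. Choose $u\in\mf n$ that generates $\mf nS_0$, and write $g=u^jg_0$ with $j=w(g)$. Let $S_1$ be the normalization of $S_0[u^{m-j}/g_0]$.

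The height one primes of $S_1$ that contain $u$ give points of the affinoid domain $\Omega_R\cap\{v(u)=v(\mf n)\}$. One of them is $w$, and its quotient ring is $S_0/(u)$. The others contain $g_0$, and they occur only if $p>0$. They satisfy $v(g)=m\,v(u)$, since $S_0[u^{m-j}/g_0]/(u,g_0)$ is a polynomial ring in $u^{m-j}/g_0$.

On this affinoid domain we may approximate $\mu$ by an element of $R[1/(ug)]\subseteq S_1[1/u]$, without changing $\ini(\mu)$ or \eqref{growth}. Put $h=\mu\,u^{-w(\mu)}g_0^{2c+3}$. Then $w(h)=0$. At the other points we have $v(g_0)\ge m\,v(u)/2$, and so
\[v(h)/v(u)\ge-(c+1)m-w(\mu)+(2c+3)m/2\ge0.\]
Thus $h\in S_1$, and its residue at $w$ lies in $S_0/(u)$. This proves \eqref{claim}.

\emph{Step 3: Conclusion.} Applying \eqref{claim} to one fixed $b$ shows that the forms $\ini(\mu)$ have poles only along a fixed finite set of $\Gamma$. Fix such a $\Gamma$. If $\Gamma^{p_0}$ divides the initial form of every small element of $\mf b_N$, then
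\[\ell(R/\mf b_N)\ge\sum_{i\le\delta N}\dim(G/\Gamma^{p_0})_i\sim\frac{p_0\deg\Gamma}{(n-1)!}(\delta N)^{n-1}.\]
For a suitable $p_0$, this contradicts \eqref{bN} for all large $N$. So there are small elements $b$ with $N$ arbitrarily large and $p$ bounded. By \eqref{claim}, the order of the pole of $\ini(\mu)$ along $\Gamma$ is bounded independently of $\mu$.

Therefore $\gr M\subseteq\gamma^{-1}G$ for some non-zero $\gamma\in G$. By Lemma~\ref{rank}, $\theta\in\Frac R$.
\end{proof}

From now on, $\ms X$ and $X$ are as in the theorem of the introduction.

\begin{cor}\label{local cor}
Suppose that \eqref{star} holds at a point $z\in X$. Then every meromorphic function on the completion along $X$ of the punctured spectrum of $A=\wh{\mc O}_{\ms X,z}$ lies in $\Frac A$.
\end{cor}

\begin{proof}
We may assume that the ideal $I\subseteq A$ of $X$ is non-zero. Blow up $X$ and the closure of $z$ in an integral affine model of finite type. By \cite[Theorems~4.1 and~6.5]{dJ}, the result has a regular projective alteration on which the preimage of $X$ has strict normal crossings. These properties survive the regular base change to $A$.

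Let $Y$ be a connected component of the base change. Then $A'=\Gamma(Y,\mc O_Y)$ is a complete normal local domain that is finite over $A$. Theorem~\ref{local thm} applies to $A'$, with $\mf q=\mf mA'$. Since $\mc M(\mf V_{A'})=\mc M(\mf V_A)\otimes_{\Frac A}\Frac A'$, the assertion follows.
\end{proof}

\section{Formal pushforwards}\label{push}

On a formal scheme, a relation that holds at a non-closed point does not automatically spread out to a neighborhood. Each infinitesimal order could introduce new denominators. The next two results deal with this.

Let $A$ be an excellent normal domain, let $\mf z\supseteq I$ be a prime that is not minimal over $I$, and let $\phi\in\mc M(\mf V_A)$. For a flat $A$-algebra $B$ that is an excellent normal domain, say that $\phi$ is \emph{rational over $B$} if its pullback to $\mf V_B$ lies in $\Frac B$. The completions used below are excellent by \cite{KuSh}.

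\begin{lem}\label{descent}
If $\phi$ is rational over the $\mf z$-adic completion $A'$ of $A$, then $\phi$ extends meromorphically across $Z(\mf z)$.
\end{lem}

\begin{proof}
Let $\ms L=\mc O+\mc O\phi$, and let $P_N$ be the kernel of the map
\[A^2\to\Gamma(\mf V_A,\ms L/I^N\ms L),\qquad(g,a)\mapsto g\phi-a.\]
Its formation commutes with flat base change. Put $L'=A'+A'\phi\subseteq\Frac A'$. By \cite[Lemma~3.1(a)]{HHK}, for each $N$ there is an $N'\ge N$ such that an element of $L'$ that lies in $I^{N'}L'$ at every minimal prime of $IA'$ lies in $I^NL'$. Hence
\[P_{N'}A'\subseteq\ker(A'^2\to L')+I^NA'^2\subseteq(P_{N''}+I^NA^2)A'\qquad\text{for all }N''\ge N'.\]
The finite module $(P_{N'}+I^NA^2)/(P_{N''}+I^NA^2)$ is supported on $Z(\mf z)$, and it vanishes over $A'$. So it is zero.

Thus the inverse system $P_N/I^NA^2$ satisfies the Mittag-Leffler condition. Outside $Z(\mf z)$, its stable images are the kernels of $(\mc O/I^N)^2\to\ms L/I^N\ms L$. These are non-zero at any given point of $\mf V_A$ when $N$ is large. So the inverse limit contains a pair $(g,a)$ of formal functions that is non-zero on the connected component of $Z(I)$ containing $\mf z$. It satisfies $g\phi=a$. Hence $g\ne0$ on that component, and $a/g$ is the required extension.
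\end{proof}

\begin{prop}\label{spread}
Let $\Spec A$ be a connected affine open subset of $\ms X$, let $I$ be the ideal of $X$, and suppose that \eqref{star} holds at every point of $Z(\mf z)$. Then every $\phi\in\mc M(\mf V_A)$ extends meromorphically to a neighborhood of the point $\mf z$.
\end{prop}

\begin{proof}
We will repeatedly shrink $\Spec A$ by inverting elements outside $\mf z$. Let $n=\hgt\mf z$. Let $\mc R$ be the normalization of the extended Rees algebra $A[\mf zu^{-1},u]$, and put $G=\mc R/u\mc R$. After shrinking, $A/\mf z$ is regular, and $G$ and $\gr_{\mf z}(A/I)$ are flat over $A/\mf z$. Then the $\mf z$-adic completion $A'$ embeds in $\wh A_{\mf z}$, and $A'/IA'$ embeds in $\wh A_{\mf z}/I\wh A_{\mf z}$. In particular, the image of $\mf V_{\wh A_{\mf z}}$ meets every component of $\mf V_{A'}$.

By Corollary~\ref{local cor}, $\phi$ is given over $\wh A_{\mf z}$ by an element $\theta\in\Frac\wh A_{\mf z}$. By Lemma~\ref{descent} and the previous paragraph, it suffices to show that $\theta\in\Frac A'$.

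\emph{Step 1: A filtration.} For $\mu\in\Frac\wh A_{\mf z}$, write $\mu\in F^i$ if $\mu u^{-i}$ is regular at the generic points of $Z(u)$ in the normal scheme $\Spec(\mc R\otimes_A\wh A_{\mf z})$. Give $M=A'+A'\theta$ this filtration. Then $\gr A'=G$, and $\gr M$ lies in the total ring of fractions of $G$. If $b$ is a denominator of $\theta$, then $\bigoplus_i(F^i\cap b^{-1}\wh A_{\mf z})u^{-i}$ is a submodule of $b^{-1}(\mc R\otimes_A\wh A_{\mf z})$, so it is finitely generated. Hence
\begin{equation}\label{generic}
\gamma\gr M\subseteq G_{\mf z}
\end{equation}
for some $\gamma\in\mc R$ that is regular on $G$. This remains true after shrinking.

Take $N_1$ from Lemma~\ref{koszul}, with $N_0=1$ and $e=n-2$. Define $\mf a_N$ from the ideal of denominators of $\phi$. By Lemma~\ref{count} and Theorem~\ref{izumi}, for large $j$ there is a $g\in\mf a_{(j+1)N_1}$ such that $u^j/g$ is regular at the generic points of $Z(u)$. Replacing $\gamma$ by a multiple, we may assume that $u^j\in g\mc R[1/\gamma]$. After shrinking, $G/\gamma G$ is also flat over $A/\mf z$.

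\emph{Step 2: Points of codimension one in $Z(\mf z)$.} Let $\mf z'$ be such a point, and put $A_1=\wh A_{\mf z'}$. Then $A_1/\mf zA_1$ is a discrete valuation ring. Let $h\in A_1$ lift a uniformizer. The $\mf z$-adic completion $A_2$ of $A_1[1/h]$ is a flat $\wh A_{\mf z}$-algebra, so $\phi$ is rational over $A_2$. By Lemma~\ref{descent} applied to $A_1[1/h]$, the pullback of $\phi$ extends to the punctured formal spectrum of $A_1$. By Corollary~\ref{local cor}, it lies in $\Frac A_1$. Thus $M\subseteq\Frac A_1$, inside $\Frac A_2$. By flatness, the filtration on $M$ can be computed on the normal domain $\mc R_1=\mc R\otimes_AA_1$.

Let $\mf p$ be a height one prime of $A_1$ at which $\theta$ has a pole, and put $S=A_1/\mf p$. Then $\hgt\mf zS\ge n-1$. On $\mf V_{A_1}$, the ideal of denominators is contained in $\mf p\mc O$. So $g\in I^{(j+1)N_1}S$ locally outside $Z(\mf z)$. Hence $g^{1/(j+1)}$ defines an element of $H^0_{\mf z}(\bY_S,\mc O/I^{N_1})$. By Lemma~\ref{koszul}, it vanishes modulo $I$. By the valuative criterion, $g$ is integral over $\mf z^{j+1}S$.

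Let $\mf P=\mf pA_1[u^{\pm1}]\cap\mc R_1$. We have just shown that $g/u^{j+1}$ is integral over $\mc R_1/\mf P$. Since $u^j\in g\mc R[1/\gamma]$, it follows that $u$ is a unit in $(\mc R_1/\mf P)[1/\gamma]$. For $\mu\in F^i\cap M$, the poles of $\mu u^{-i}$ on $\Spec\mc R_1$ are among these primes $\mf P$. So $\mu u^{-i}$ is regular along $Z(u)\smallsetminus Z(\gamma)$. Hence $\gr M\subseteq(G\otimes_AA_1)[1/\gamma]$. By \eqref{generic} and faithful flatness, $\gr M\subseteq G_{\mf z'}[1/\gamma]$.

\emph{Step 3: Conclusion.} The module $G[1/\gamma]$ is flat over the normal domain $A/\mf z$. So it is the intersection, inside $G_{\mf z}[1/\gamma]$, of its localizations at the points $\mf z'$. By Step~2, $\gr M\subseteq G[1/\gamma]$. Since $G[1/\gamma]/G$ is flat over $A/\mf z$, \eqref{generic} now gives $\gamma\gr M\subseteq G$. By Lemma~\ref{rank}, $\theta\in\Frac A'$.
\end{proof}

\begin{thm}\label{mero}
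Let $V\subseteq U$ be open subsets of $X$, and suppose that \eqref{star} holds at every point of $U\smallsetminus V$. Then $\mc M(\mf V)=\mc M(\mf U)$ and $\mc O(\mf V)=\mc O(\mf U)$.
\end{thm}

\begin{proof}
Condition \eqref{star} fails at the generic points of $X$. So $V$ is dense in $U$, and extensions are unique. Hence each $\phi\in\mc M(\mf V)$ extends to a largest open subset of $U$. If the complement were non-empty, Proposition~\ref{spread} would extend $\phi$ across one of its generic points. This proves the first equality.

For the second, we may assume that $\mf U=\Spf A$ with $A$ a domain. Let $\phi\in\mc O(\mf V)\subseteq\Frac A$, and suppose that it has a pole at a height one prime $\mf p$. Since $A$ is $I$-adically complete, $Z(\mf p+I)$ is non-empty. Let $z$ be one of its generic points. Then $z\notin V$, because $\phi$ is regular on $\mf V$. The rings $A_z$ and $\mc O_{\ms X,z}$ have the same completion, which is a domain. So
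\[\cd_z(X)\ge\cd(A_z/\mf p,I)=\dim A_z/\mf p=\dim\mc O_{\ms X,z}-1.\]
This contradicts \eqref{star}. Since $A$ is normal, $\phi\in A$.
\end{proof}

We can now prove the finiteness theorem.

\begin{thm}\label{main}
Let $f:V\hookrightarrow U$ be an inclusion of open subsets of $X$, and suppose that \eqref{star} holds at every point of $U\smallsetminus V$. Let $\ms F$ be a torsion-free coherent sheaf on $\mf V$. Then $\wh f_*\ms F$ is finite and torsion-free. Its module of sections over a connected affine open set has rank at most the rank of $\ms F$.
\end{thm}

\begin{proof}
We may assume that $\mf U=\Spf A$ with $A$ a domain. By Theorem~\ref{mero}, $\mf V$ is connected. Choose a maximal set of sections $s_1,\dots,s_r\in\ms F(\mf V)$ that are linearly independent on one non-empty connected affine open set. Linear independence is preserved and reflected by restriction between such open sets. So the $s_i$ are a maximal independent set on each of them. Hence each $s\in\ms F(\mf V)$ is uniquely of the form $\sum\phi_is_i$, with $\phi_i\in\mc M(\mf V)=\Frac A$.

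Since $\mf V$ is Noetherian, the subsheaf of $\ms F$ generated by all global sections is generated by finitely many of them. So it is contained in $\bigoplus_i\mc O_{\mf V}\,g^{-1}s_i$ for some non-zero $g\in A$. Taking sections and using $\mc O(\mf V)=A$, we get $\ms F(\mf V)\subseteq\bigoplus_iAg^{-1}s_i$.
\end{proof}

\section{Necessity, and projective varieties}\label{sharp}

Over a field, the closed fiber of $\ms X$ means $\ms X$ itself.

\begin{thm}\label{converse}
Suppose that $X$ lies in the closed fiber of $\ms X$, and that $V$ is dense in $U$.
\begin{enumerate}[(a)]
\item If $\wh f_*\mc O_{\mf V}$ is finite, then \eqref{star} holds at every closed point of $U\smallsetminus V$.
\item Condition \eqref{star} holds at every point of $U\smallsetminus V$ if and only if the finiteness assertion of Theorem~\ref{main} holds for $\ms X$ and for each of its localizations $\Spec\mc O_{\ms X,z}$, with $z\in U$.
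\end{enumerate}
\end{thm}

\begin{proof}
Part (b) follows by applying Theorem~\ref{main} and part (a) to the localizations.

For (a), let $\Spf A$ be a connected affine neighborhood of the given closed point $\mf m$, and put $n=\hgt\mf m$. The ring $B$ of functions on $\Spf A\smallsetminus\{\mf m\}$ embeds in the sections of $\wh f_*\mc O_{\mf V}$, so it is finite over $A$. Passing to the limit in the local cohomology sequences of $A/I^N$ gives an exact sequence
\[0\to\varprojlim H^0_{\mf m}(A/I^N)\to A\to B\to\varprojlim H^1_{\mf m}(A/I^N)\to0.\]
The first term is zero, since $A\to B$ is injective. The last term $B/A$ is torsion-free because $A$ is normal, and it is a module over $\wh A=\wh A_{\mf m}$. If it were non-zero, then a quotient of $\wh A$ would be a finite extension of $A$, and $A$ would be a complete local ring. This is impossible, because $A/I$ has positive dimension and is essentially of finite type over a field. So both limits vanish.

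By the same sequence for $\wh A$, every function on the punctured formal spectrum of $\wh A$ lies in $\wh A$. Hence $\dim\wh A/(\mf p+I)>0$ for every height one prime $\mf p$ of $\wh A$. Otherwise an element of $\Frac\wh A$ with a pole only at $\mf p$ would be such a function.

Let $\omega$ be a dualizing complex of $\wh A$ whose generic stalk is in degree zero. By local duality, the vanishing of the two limits says that $H^j_I(\omega)=0$ for $j=n-1,n$. Multiplication by some non-zero $a\in\wh A$ factors as $\wh A\to\omega\to\wh A$. So $a$ kills $H^j_I(\wh A)$ for these $j$, and $H^j_I(\wh A)$ embeds in $H^j_I(\wh A/a)$. The latter vanishes, by the previous paragraph and the Hartshorne--Lichtenbaum theorem. This proves \eqref{star}.
\end{proof}

Following Hironaka and Matsumura \cite{HM}, a closed subset $Y$ of a variety $P$ is \emph{G3} if every meromorphic function on the completion of $P$ along $Y$ is a rational function on $P$. The next result is the statement of \cite{Spe80} discussed in the introduction, with weaker hypotheses on the singularities.

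\begin{cor}\label{speiser}
Let $P$ be a projective variety of dimension $d\ge2$ over an algebraically closed field, and let $Y$ be a closed subset along which $P$ is normal. If $P\smallsetminus Y$ has coherent cohomological dimension at most $d-2$, then $Y$ is G3 in $P$.
\end{cor}

\begin{proof}
We may replace $P$ by its normalization. Let $A=\bigoplus A_m$ be the section ring of a very ample line bundle. Let $\ms X=\Spec A$, and let $X$ be the cone over $Y$, with ideal $I$. The map $\ms X\smallsetminus X\to P\smallsetminus Y$ is affine. So $\cd(A,I)\le d-1$, and \eqref{star} holds at the vertex.

Let $\phi$ be a meromorphic function on the completion of $P$ along $Y$. By Theorem~\ref{mero}, its pullback satisfies $g\phi=a$, where $g\ne0$ and $a$ lie in the $I$-adic completion of $A$. This completion is contained in $\prod A_m$. Locally, $\phi$ is a quotient of formal functions of degree zero. Comparing homogeneous components therefore gives $g_m\phi=a_m$ for every $m$. Choosing $m$ with $g_m\ne0$ shows that $\phi$ is rational.
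\end{proof}

\end{document}
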